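\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\adj}{adj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A midpoint expansion]{A midpoint expansion for the Lindley-type equation of the carousel problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Vlasiou, Adan and Wessels that the waiting time of a picker who serves two carousels in turn has a density that is a finite sum of exponentials. The equilibrium equation links the points $x$ and $1-x$. We expand around $x=\frac12$, where these points coincide and the Taylor coefficients obey a first-order matrix recursion. This gives the waiting-time distribution in closed form, without any root finding, and one partial fraction expansion then gives the exponentials and their coefficients. The same argument covers every phase-type pick-time distribution, whether or not the characteristic roots are simple.
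\end{abstract}

\maketitle

\section{Introduction}

In this paper we revisit the Lindley-type equation $W\stackrel{\mathcal D}{=}(U-P-W)^+$, in which $U$ is uniform on $[0,1]$ and $P$ is of phase type. Vlasiou, Adan and Wessels \cite{VAW} solved it for Erlang distributions and for mixtures of Erlang distributions with a common scale parameter. Their main theorem expresses the density of $W$ as a sum of $2n+2$ exponentials, where $n$ is the number of stages, and determines the exponents and the coefficients. Our purpose is to prove this theorem more simply.

The equation comes from warehousing. A carousel is a loop of shelves that turns until the requested item reaches the picker. If the picker works on two carousels, then one can turn while he is busy at the other, and $W$ is the time that he nevertheless loses per item. The literature on such systems is surveyed by Litvak and Vlasiou \cite{LV}.

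Park {\it et al.}\ \cite{PPF} treated exponential and deterministic pick times by deriving a differential equation for each case. Vlasiou {\it et al.}\ \cite{report} extended that method to phase-type pick times; according to \cite{VAW}, on which we rely for this description, the outcome is less explicit than that of the transform method. Differential equations were also used by Vlasiou and Adan \cite{VA} for other rotation times with bounded support, and Bossier {\it et al.}\ \cite{BVA} obtained numerical solutions for several picking strategies by means of contraction mappings. The proof in \cite{VAW} takes Laplace transforms over $[0,1]$. The truncation at $1$ brings in $n+1$ unknown constants, which are carried through the calculation and fixed afterwards by requiring the transform to be analytic at the zeros of a polynomial. For mixtures these zeros are assumed to be simple, and the changes needed for a double zero are indicated separately.

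We work from the middle of the interval instead of from its ends. There the reflection $x\mapsto1-x$ only changes the sign of every other derivative, so one matrix power series solves the problem. We need no transform over a bounded interval, no analyticity conditions at the zeros, and no higher-order differential equation with constants to be fitted. The $n+1$ constants come from inverting a single matrix, which is nonsingular by a two-line argument. Three ingredients are not new. The power series is a special case of the fundamental matrix of Cabada and Tojo \cite{CT} for differential systems with reflection. Lemma~\ref{lem:unique} is a form of the contraction property found in \cite{VAW,BVA}. Pairing an equation in $s$ with the same equation in $-s$ is a device from \cite{VAW}. What we contribute is the reduction of the carousel problem to a first-order system with reflection, and the resulting proof and closed formula. None of the results of these papers is assumed.

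Section~\ref{s:model} contains the model and its equilibrium equation. In Section~\ref{s:erlang} we prove the theorem for Erlang pick times, and in Section~\ref{s:PH} we observe that the proof applies to all phase-type pick times. Section~\ref{s:num} works out an example, and Section~\ref{s:conclusion} closes with some comments.

\section{The model}\label{s:model}

Let $U_k$, $P_k$ and $W_k$ be the rotation time, the pick time and the waiting time belonging to the $k$th item. The rotation times are uniform on $[0,1]$, the pick times have distribution function $G(\cdot)$ and a positive mean, and all rotation and pick times are independent. The carousel holding item $k+1$ turns while the picker waits for item $k$ and picks it, so
\[
W_{k+1}=(U_{k+1}-P_k-W_k)^+ .
\]
From any state this Markov chain jumps to $0$ with probability at least $\p[U\leqslant P]>0$. It therefore has exactly one equilibrium distribution. If $W$ has this distribution and is independent of $U$ and $P$, then
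\[
\p[W>x]=\p[P+W<U-x]=\int_0^{1-x}\p[P+W\leqslant u]\,du,\qquad 0\leqslant x\leqslant1 .
\]
Thus $W$ has an atom $\pi_0=\p[W=0]$ and the density $f(x)=\p[P+W\leqslant1-x]$ on $[0,1]$. Conditioning on $W$ gives the equilibrium equation of \cite{PPF,VAW},
\begin{equation}\label{eq:int}
f(1-x)=\pi_0G(x)+\int_0^xG(x-z)f(z)\,dz,\qquad 0\leqslant x\leqslant 1 .
\end{equation}
The throughput is $\tau=1/(\e[P]+\e[W])$. The only fact that we need about \eqref{eq:int} is that its homogeneous version has no nontrivial solution.

\begin{lemma}\label{lem:unique}
If $h(\cdot)$ is integrable and $h(1-x)=\int_0^xG(x-z)h(z)\,dz$ for all $x\in[0,1]$, then $h=0$ on $[0,1]$.
\end{lemma}
\begin{proof}
We have $|h(1-x)|\leqslant\int_0^x|h(z)|\,dz$, and integration over $x$ gives $\int_0^1|h(z)|\,dz\leqslant\int_0^1(1-z)|h(z)|\,dz$. Hence $h$ vanishes almost everywhere, and then everywhere by the equation.
\end{proof}

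\section{Erlang pick times}\label{s:erlang}

Let $P$ be Erlang with $n$ stages of rate $\mu$. Then $P$ is the absorption time of a Markov chain on $\{1,\ldots,n+1\}$ that starts in $1$ and moves from $j\leqslant n$ to $j+1$ at rate $\mu$. Write $Q$ for its generator, $\alpha$ for its initial distribution (a row vector), $\beta$ for the column vector $(0,\ldots,0,1)^{\mathsf T}$ and $\one$ for the column of ones. Then
\begin{equation}\label{eq:G}
G(x)=\alpha e^{Qx}\beta,\qquad Q\one=0,\qquad \alpha\one=1 ,
\end{equation}
and, since $\int_0^\infty e^{-sx}G(x)\,dx=\e[e^{-sP}]/s$ for $s>0$,
\begin{equation}\label{eq:ab}
\det(sI-Q)=s\,a(s),\qquad \alpha(sI-Q)^{-1}\beta=\frac{b(s)}{s\,a(s)},
\end{equation}
with $a(s)=(\mu+s)^n$ and $b(s)=\mu^n$. Up to and including \eqref{eq:eta} we shall use nothing about the pick time other than \eqref{eq:G} and \eqref{eq:ab}.

The idea is to follow the state of the pick as a function of the time $x$ since the picker reached the carousel. Picks begin at rate $f(x)$, and $f(x)$ is also the probability that the pick has ended by time $1-x$. So the row vector of state probabilities should satisfy $y'(x)=y(x)Q+y(1-x)B$, where $B=\beta\alpha$. Differentiating $k$ times at the midpoint gives $y^{(k+1)}(\half)=y^{(k)}(\half)\,(Q+(-1)^kB)$. This suggests the definitions
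\begin{equation}\label{eq:M}
M_0=I,\qquad M_{k+1}=M_k\bigl(Q+(-1)^kB\bigr),\qquad X(t)=\sum_{k=0}^\infty M_k\frac{t^k}{k!},
\end{equation}
from which the proof starts. The norms of the $M_k$ grow at most geometrically, so the series converges for all $t$. Termwise differentiation gives $X'(t)=X(t)Q+X(-t)B$.

Take any row vector $w$, and put $y(x)=wX(x-\half)$ and $h(x)=y(1-x)\beta$. Then
\begin{equation}\label{eq:ode}
y'(x)=y(x)Q+h(x)\alpha ,
\end{equation}
so that, by variation of constants,
\begin{equation}\label{eq:y}
y(x)=y(0)e^{Qx}+\int_0^xh(z)\,\alpha e^{Q(x-z)}\,dz .
\end{equation}
Multiplying by $\beta$ we find
\begin{equation}\label{eq:h}
h(1-x)=y(0)e^{Qx}\beta+\int_0^xG(x-z)h(z)\,dz .
\end{equation}

\begin{lemma}\label{lem:inv}
The matrix $X(-\half)$ is nonsingular.
\end{lemma}
\begin{proof}
Suppose that $wX(-\half)=0$, that is, $y(0)=0$. By \eqref{eq:h} and Lemma~\ref{lem:unique}, $h=0$ on $[0,1]$. Now \eqref{eq:y} gives $w=y(\half)=0$.
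\end{proof}

We may therefore choose $w$ so that $y(0)=\pi_0\alpha$. With this choice \eqref{eq:h} is equation \eqref{eq:int} with $h$ in place of $f$, and Lemma~\ref{lem:unique}, applied to $h-f$, shows that $h=f$. Multiplying \eqref{eq:y} by $\one$ then gives $y(x)\one=\pi_0+\int_0^xf(z)\,dz$, which equals $1$ at $x=1$. We have proved the following theorem.

\begin{theorem}\label{th:closed}
The probability of not waiting is
\[
\pi_0=\frac{1}{\alpha X(-\half)^{-1}X(\half)\one}.
\]
With $v=\pi_0\,\alpha X(-\half)^{-1}$ we have, for $0\leqslant x\leqslant1$,
\[
f(x)=vX(\half-x)\beta,\qquad \p[W\leqslant x]=vX(x-\half)\one .
\]
\end{theorem}

All constants are now known, and it remains to write $f(\cdot)$ in terms of exponentials. By Theorem~\ref{th:closed}, $f(\cdot)$ is the sum of its Taylor series at $\half$, and $f^{(k)}(\half)=(-1)^kvM_k\beta$. For large $|s|$ define the generating functions
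\[
Y(s)=\sum_{k=0}^\infty\frac{vM_k}{s^{k+1}},\qquad
\eta(s)=\sum_{k=0}^\infty\frac{f^{(k)}(\half)}{s^{k+1}}=-Y(-s)\beta .
\]
The recursion in \eqref{eq:M} says that $Y(s)(sI-Q)=v+\eta(s)\alpha$. Multiplying on the right by $\adj(sI-Q)\beta=s\,a(s)(sI-Q)^{-1}\beta$ and using \eqref{eq:ab}, we get
\[
-s\,a(s)\eta(-s)=q(s)+b(s)\eta(s),\qquad\text{where } q(s)=v\adj(sI-Q)\beta .
\]
Here $q(\cdot)$ is a known polynomial of degree at most $n$. Eliminating $\eta(-s)$ between this equation and the same equation at $-s$ yields
\begin{equation}\label{eq:eta}
\eta(s)=\frac{N(s)}{R(s)},\qquad
\begin{aligned}
N(s)&=s\,a(s)q(-s)-b(-s)q(s),\\
R(s)&=s^2a(s)a(-s)+b(s)b(-s).
\end{aligned}
\end{equation}
Note that $\deg N<\deg R=2n+2$. For Erlang pick times,
\[
R(s)=s^2(\mu^2-s^2)^n+\mu^{2n},\qquad q(s)=\sum_{j=0}^{n}v_{j+1}\,\mu^{n-j}(\mu+s)^{j}.
\]

\begin{lemma}\label{lem:simple}
The zeros $r_1,\ldots,r_{2n+2}$ of $s^2(\mu^2-s^2)^n+\mu^{2n}$ are simple and nonzero.
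\end{lemma}
\begin{proof}
The derivative is $2s(\mu^2-s^2)^{n-1}(\mu^2-(n+1)s^2)$. Its zeros, which include $0$, lie in the real interval $[-\mu,\mu]$, and on that interval the polynomial is positive.
\end{proof}

Consequently $\eta(s)=\sum_i\gamma_i/(s-r_i)$ with $\gamma_i=N(r_i)/R'(r_i)$. Comparing the coefficients of $s^{-k-1}$ gives $f^{(k)}(\half)=\sum_i\gamma_ir_i^k$ for every $k$, and so $f(x)=\sum_i\gamma_ie^{r_i(x-1/2)}$. Together with $\pi_0=1-\int_0^1f(x)\,dx$, this proves the theorem of \cite{VAW}.

\begin{theorem}\label{th:density}
For Erlang pick times,
\begin{equation}\label{eq:density}
f(x)=\sum_{i=1}^{2n+2}c_ie^{r_ix},\quad 0\leqslant x\leqslant1,\qquad\text{where } c_i=e^{-r_i/2}\,\frac{N(r_i)}{R'(r_i)},
\end{equation}
and
\begin{equation}\label{eq:pi0}
\pi_0=1+\sum_{i=1}^{2n+2}\frac{c_i}{r_i}\,(1-e^{r_i}).
\end{equation}
\end{theorem}

Computing $\e[W]$ as $\int_0^1xf(x)\,dx$ from \eqref{eq:density}, and as $1-\int_0^1\p[W\leqslant x]\,dx$ from Theorem~\ref{th:closed}, we obtain two expressions for the throughput.

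\begin{corollary}\label{cor:tau}
We have $\tau^{-1}=\e[P]+\e[W]$, where $\e[P]=n/\mu$ and
\[
\e[W]=\sum_{i=1}^{2n+2}\frac{c_i}{r_i^2}\,\bigl[1+(r_i-1)e^{r_i}\bigr]
=1-\sum_{k=0}^\infty\frac{vM_{2k}\one}{4^k(2k+1)!}.
\]
\end{corollary}

The $c_i$ are the same numbers as in \cite{VAW}. There the transform $\phi(s)=\int_0^1e^{-sx}f(x)\,dx$ is written as a rational function plus $e^{-s}$ times a rational function, and $c_i$ is defined as the residue of the first term at $r_i$. Such a decomposition is unique because $e^{-s}$ is not rational, and by \eqref{eq:density} its first term is $\sum_ic_i/(s-r_i)$.

\section{Phase-type pick times}\label{s:PH}

Now let $P$ be the absorption time of an arbitrary Markov chain with transient states $1,\ldots,n$ and absorbing state $n+1$. Let $Q$ be its generator, $T$ the restriction of $Q$ to the transient states, and $\alpha$ the initial distribution. Then \eqref{eq:G} and \eqref{eq:ab} hold with
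\[
a(s)=\det(sI-T),\qquad b(s)=a(s)\,\e[e^{-sP}]=\alpha\adj(sI-Q)\beta .
\]
These are polynomials of degree $n$ and at most $n$, respectively. Hence Theorem~\ref{th:closed} and \eqref{eq:eta} hold with the proofs already given. Also $R(0)=a(0)^2\neq0$, since $T$ is nonsingular.

The zeros of $R(\cdot)$ may now be multiple. Let $r_i$ run through the distinct zeros, let $m_i$ be their multiplicities, and expand
\[
\frac{N(s)}{R(s)}=\sum_i\sum_{j=0}^{m_i-1}\frac{\gamma_{ij}}{(s-r_i)^{j+1}} .
\]
The coefficient of $s^{-k-1}$ in $(s-r)^{-j-1}$ is $\binom kj r^{k-j}$, which is also the $k$th derivative of $t^je^{rt}/j!$ at $t=0$. Comparing coefficients as before, we arrive at the general result.

\begin{theorem}\label{th:PH}
For every phase-type pick time, Theorem~\ref{th:closed} holds and
\[
f(x)=\sum_i\sum_{j=0}^{m_i-1}\gamma_{ij}\,\frac{(x-\half)^j}{j!}\,e^{r_i(x-1/2)},\qquad 0\leqslant x\leqslant1 .
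\]
If the $2n+2$ zeros of $R(\cdot)$ are simple, then \eqref{eq:density}, \eqref{eq:pi0} and both expressions for $\e[W]$ in Corollary~\ref{cor:tau} hold unchanged.
\end{theorem}

To obtain the mixtures of \cite{VAW}, in which $P$ has $m$ stages of rate $\mu$ with probability $p_m$, $m=1,\ldots,n$, keep the generator of Section~\ref{s:erlang} and start the chain in state $n+1-m$ with probability $p_m$. Then $a(s)=(\mu+s)^n$ and $b(s)=\sum_mp_m\mu^m(\mu+s)^{n-m}$, so that
\[
R(s)=s^2(\mu^2-s^2)^n+\sum_{\ell=1}^n\sum_{m=1}^np_\ell p_m\,\mu^{\ell+m}(\mu-s)^{n-\ell}(\mu+s)^{n-m},
\]
which is the polynomial found in that paper. Hyperexponential pick times, which appear there only in the numerical study, correspond to a diagonal matrix $T$.

\begin{remark}
We did not need the transform identities of \cite[Theorems 1 and 3]{VAW}, but they are easily recovered. Take $y(x)=vX(x-\half)$, so that $h=f$ in \eqref{eq:ode}. Multiply \eqref{eq:ode} by $e^{-sx}\adj(sI-Q)\beta$ on the right and integrate over $[0,1]$. This gives
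\[
e^{-s}s\,a(s)\phi(-s)-b(s)\phi(s)=A(s),\qquad
A(s)=\pi_0b(s)-e^{-s}y(1)\adj(sI-Q)\beta ,
\]
and eliminating $\phi(-s)$ leaves $R(s)\phi(s)=-e^{-s}s\,a(s)A(-s)-b(-s)A(s)$. For mixed Erlang pick times, \eqref{eq:y} and $y(1)\one=1$ express $y(1)$ in terms of $\pi_0$ and $\phi^{(\ell)}(-\mu)$, $\ell=0,\ldots,n-1$. These are the unknown constants of \cite{VAW}.
\end{remark}

\section{Numerical results}\label{s:num}

We illustrate the formulae with exponential pick times of mean $1$. In this case
\[
Q+B=\begin{pmatrix}-1&1\\1&0\end{pmatrix},\qquad
Q-B=\begin{pmatrix}-1&1\\-1&0\end{pmatrix},
\]
and summing the series in \eqref{eq:M} gives
\[
X(-\half)\approx\begin{pmatrix}1.5240&-0.6279\\-0.6701&1.1514\end{pmatrix},\qquad
X(\half)\approx\begin{pmatrix}0.4813&0.3726\\0.4148&1.1092\end{pmatrix}.
\]
Theorem~\ref{th:closed} yields $\pi_0\approx0.6876$ and $v\approx(0.5935,\,0.3237)$. The series in Corollary~\ref{cor:tau} yields $\e[W]\approx0.1074$, so $\tau\approx0.9030$. No zeros have been computed so far. If the exponentials are wanted, then $R(s)=1+s^2-s^4$ has the zeros $\pm r$ and $\pm\mathrm{i}\omega$, with $r^2=(\sqrt5+1)/2$ and $\omega^2=(\sqrt5-1)/2$, and Theorem~\ref{th:density} reads
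\[
f(\half+t)\approx-0.0312\cosh rt-0.0152\sinh rt+0.3549\cos\omega t-0.7304\sin\omega t .
\]
As a check, this expression vanishes at $t=\half$ up to rounding, as \eqref{eq:int} requires.

\section{Concluding remarks and further research}\label{s:conclusion}

We have derived the waiting-time distribution of the picker from one power series, centred at the fixed point of the reflection $x\mapsto1-x$. The density is a finite sum of exponentials, with polynomial factors at multiple zeros, because the Taylor coefficients at that point have a rational generating function. The number of stages, the structure of the phases and the multiplicities of the zeros play no part in finding the constants.

The uniform rotation time was essential in identifying $f(x)$ with $\p[P+W\leqslant1-x]$. It would be interesting to see whether a few additional states allow the method to handle the polynomial rotation-time distributions of \cite{VA}. We have also not studied the numerical conditioning of $X(-\half)$ when the rates in $Q$ are large.

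\begin{thebibliography}{9}

\bibitem{BVA}
R.~Bossier, M.~Vlasiou, and I.~J.~B.~F. Adan.
Analytic properties of two-carousel systems.
{\em Probability in the Engineering and Informational Sciences}, 27, 2013.

\bibitem{CT}
A.~Cabada and F.~A.~F. Tojo.
On linear differential equations and systems with reflection.
arXiv:1707.00839, 2017.

\bibitem{LV}
N.~Litvak and M.~Vlasiou.
A survey on performance analysis of warehouse carousel systems.
{\em Statistica Neerlandica}, 64:401--447, 2010.

\bibitem{PPF}
B.~C. Park, J.~Y. Park, and R.~D. Foley.
Carousel system performance.
{\em Journal of Applied Probability}, 40:602--612, 2003.

\bibitem{VA}
M.~Vlasiou and I.~J.~B.~F. Adan.
Exact solution to a Lindley-type equation on a bounded support.
{\em Operations Research Letters}, 35:105--113, 2007.

\bibitem{report}
M.~Vlasiou {\it et al.}
Throughput analysis of two carousels.
Report 2003-037, EURANDOM, Eindhoven, 2003.

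\bibitem{VAW}
M.~Vlasiou, I.~J.~B.~F. Adan, and J.~Wessels.
A Lindley-type equation arising from a carousel problem.
{\em Journal of Applied Probability}, 41:1171--1181, 2004.

\end{thebibliography}
\end{document}
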